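\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\oG}{\overline{G}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Rankin--Selberg Subconvexity]{Rankin--Selberg Subconvexity via
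Incomplete Eisenstein Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the subconvex bound of Humphries and Yang for the
Rankin--Selberg $L$-function of two cuspidal representations of $\GL_2$ over a
number field, in the slightly stronger form
$L(1/2,\pi\times\pi')\ll C(\pi')^{9/8}C(\pi)^{1/2-25/1536+\varepsilon}$.
The Eisenstein series in the Rankin--Selberg period is replaced by a compactly
supported one, and the resulting integrals are estimated geometrically. The
proof uses no regularized integral, triple product formula, moment estimate for
central values, or earlier subconvex bound.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a number field, and let $\pi$ and $\pi'$ be unitary cuspidal
representations of $\GL_2/F$, of analytic conductors $C(\pi)$ and $C(\pi')$.
Convexity bounds the central value $L(1/2,\pi\times\pi')$ by
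$(C(\pi)C(\pi'))^{1/2+\varepsilon}$. The \emph{subconvexity problem} in the
$\pi$-aspect is to find $A,\delta_0>0$ with
\begin{equation}\label{scp}
L(1/2,\pi\times\pi')\ll_{F,\varepsilon}
C(\pi')^{A+\varepsilon}C(\pi)^{\frac12-\delta_0+\varepsilon}.
\end{equation}

Over $\mathbb{Q}$, with $\pi'$ fixed, the weight and level aspects were treated
in \cite{Sar01,KMV02,Mic04,HM06}, and the saving $1/524$ was reached for prime
level and arbitrary nebentypus in \cite{AKKLLY24}. Michel and Venkatesh
\cite{MV10} proved \eqref{scp} in general, without computing the exponents.

Humphries and Yang \cite[Theorem A]{HY26} obtained $(A,\delta_0)=(5/2,1/64)$.
They establish a regularized spectral reciprocity formula, apply the
Watson--Ichino formula to its dual side, and estimate the local triple product
integrals case by case. They then invoke a first moment bound for
$\GL_3\times\GL_2$, a fourth moment bound for $\GL_2$, and the hybrid Burgess
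bound of \cite{Yan23}. By inserting a sharper hybrid bound in the same proof,
Yang \cite[Theorem C]{Yan26} has since reached $\delta_0=1/60$, with $A$
unspecified. The purpose of this paper is to prove the theorem of \cite{HY26}
without any of these ingredients.

\subsection{An Explicit Bound for $\GL_2\times\GL_2$}

Let $0\le\vartheta\le 7/64$ be an exponent towards the Ramanujan conjecture for
$\GL_2/F$, valid at all places. One may take $\vartheta=7/64$ by
\cite{KS03,BB11}.

\begin{thmx}\label{A}
For all unitary cuspidal automorphic representations $\pi,\pi'$ of $\GL_2/F$
and all $\varepsilon>0$,
\begin{equation}\label{main}
L(1/2,\pi\times\pi')\ll_{F,\varepsilon}
C(\pi')^{\frac98}\,C(\pi)^{\frac12-\frac{1-2\vartheta}{48}+\varepsilon}.
\end{equation}
\end{thmx}

For $\vartheta=7/64$ the saving is $25/1536=1/61.44$. Thus Theorem \ref{A}
contains \cite[Theorem A]{HY26} and improves both of its exponents. It does not
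reach the saving $1/60$ of \cite{Yan26}. Beyond the basic theory of automorphic
forms on $\GL_2$, the proof uses only the bound $\vartheta$ and the usual
Rankin--Selberg estimates. All of these inputs are stated in \S\ref{sec2}.

\subsection{Discussion of the Proof}

In this sketch $\pi'$ is fixed, $Q\approx C(\pi)$, and
$\delta=(1-2\vartheta)/8$.

\subsubsection{A Compactly Supported Period}
By an approximate functional equation, it suffices to bound sums of
$\lambda_{\pi'}(\fn)\overline{\lambda_\pi(\fn)}$ of length at most $Q$. Each
such sum is a combination of periods $Q\langle\phi E,\varphi\rangle$, where
$\phi\in\pi'$, $\varphi\in\pi$, and $E$ is an \emph{incomplete} Eisenstein
series. Because the sums are this short, a diagonal translate of $E$ is
supported in the cusp. In particular $E$ is bounded, and nothing has to be
regularized.

\subsubsection{The First Amplification}
Amplifying $\pi$ with primes of norm about $L$ leads to the integrals
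\begin{equation}\label{sketch}
\int\Psi(g)E(gh)\overline{E(g)}\,dg,\qquad
\Psi(g)=\phi(gh)\overline{\phi(g)},
\end{equation}
where $h$ is a Hecke element of level $\fl$ and $\Nm\fl\ll L^4$. The mean value
of $\Psi$ contributes $\Nm\fl^{-1}$. We show that the rest of $\Psi$
contributes $Q^{-\delta}$, \emph{with no loss in $\fl$}. This gives
$|\langle\phi E,\varphi\rangle|^2\ll L^{-1}+L^2Q^{-\delta}$, and
$L=Q^{\delta/3}$ yields the saving $\delta/6$.

\subsubsection{The Second Amplification}
The main part of \eqref{sketch} comes from the big Bruhat cell, on which the
kernel transforms by a character under the diagonal torus. We use this symmetry
to replace $\Psi$ by an average of about $M$ translates, and discard the kernel
by Cauchy--Schwarz. What remains is an average of matrix coefficients, of total
size $M^{-1}+MQ^{-1/2+\vartheta}$. There is no loss in $\fl$ because the domain
of integration injects into the automorphic quotient (Lemma \ref{lem:omega}).

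\subsubsection{Relation to Earlier Work}
Bounding the period by an amplified norm of $\phi E$, with test vectors that
are bump functions in the Kirillov model, is the strategy of \cite{MV10}, also
followed in \cite{HY26}. The first amplifier is that of \cite{DFI94}. As in
\cite{HY26}, we omit the primes at which $\lambda_{\pi'}$ is large. The
approximate functional equation is the starting point of
\cite{KMV02,Mic04,HM06}, and wave packets of Eisenstein series appear in the
Rankin--Selberg periods of \cite{Ven10}.

The second amplification is Venkatesh's method for torus periods
\cite{Ven10}, \cite[\S5.1]{MV10}, from which Wu \cite{Wu14} obtained the saving
$(1-2\vartheta)/8$ for character twists. Thickening an orbit to obtain a matrix
coefficient goes back to Margulis; see \cite{EM93}. The use of the Casimir
operator in Lemma \ref{lem:norms} is also familiar; see \cite{BH08}.

In \cite{Mic04,HM06,MV10,HY26} the analogue of \eqref{sketch} is expanded
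spectrally, and a subconvex bound for twists is applied to each term. The
contribution of this paper is to truncate $E$ first and then to apply the torus
method once, to the whole integral.

\subsection{Outline of the Paper}
\begin{itemize}
\item In \S\ref{sec2}, we fix notation and list the standard results we use.
\item In \S\ref{sec3}, we choose the cusp forms and the Eisenstein series.
\item In \S\ref{sec4}, we bound the central value by periods.
\item In \S\ref{sec5}, we estimate \eqref{sketch} when $\Psi$ is orthogonal to
the characters.
\item In \S\ref{sec6}, we amplify and deduce Theorem \ref{A}.
\end{itemize}

\section{Some Preliminaries}\label{sec2}

\subsection{Notation}

\subsubsection{Fields}
Let $\A$ be the adele ring of $F$, $\mathfrak D$ the different, and $\Nm$ the
absolute norm. Put $d=[F:\mathbb Q]$, and $d_v=[F_v:\R]$ for $v\mid\infty$. We
identify $F_\infty$ with $\R^d$ by real and imaginary parts. A finite place $v$
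is identified with its prime ideal, and has uniformizer $\varpi_v$ and norm
$q_v$. Absolute values are normalized so that the product formula holds. The
groups $F\backslash\A$ and $\mathcal O_v^\times$ have volume $1$. Implied
constants may always depend on $F$ and $\varepsilon$.

\subsubsection{Groups}
Let $G=\GL_2$, with center $Z$ and upper triangular subgroup $B=ZNA$, and let
$\oG=Z\backslash G$. Here $N=\{n(x)\}$, $A=\{a(y)\}$, and
\[
n(x)=\begin{pmatrix}1&x\\&1\end{pmatrix},\quad
a(y)=\begin{pmatrix}y&\\&1\end{pmatrix},\quad
w=\begin{pmatrix}&1\\1&\end{pmatrix},\quad n'(x)=wn(x)w.
\]
Let $K=\prod_vK_v$ be the standard maximal compact subgroup, each $K_v$ having
volume $1$. For a set of places $S$, put $K_S=\prod_{v\in S}K_v$. The subgroup
$K_0(\fq)\subseteq K_\fin$ is defined by $k_{21}\equiv0\bmod\fq$, and
$K_1(\fq)$ by the further condition $k_{22}\equiv1\bmod\fq$. We give $\oG(\A)$
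the measure $|y|^{-1}dx\,d^\times y\,dk$ in the coordinates $n(x)a(y)k$, and put
\[
X=\oG(F)\backslash\oG(\A),\qquad X_B=A(F)N(\A)\backslash\oG(\A).
\]
Groups and Lie algebras act on functions by right translation.

\subsubsection{Heights}
Define $H=\prod_vH_v$ by $H(zn(x)a(y)k)=|y|$. Equivalently,
$H_v(g)=|\det g|_v/\|(0,1)g\|_v^2$, where $\|\cdot\|_v$ is the maximum norm for
$v<\infty$ and the $d_v$-th power of the Euclidean norm for $v\mid\infty$. The
subset $\{H\ge Y\}$ of $X_B$ has volume $\asymp Y^{-1}$. We have
\begin{equation}\label{had}
H_v(g)H_v(wg)=\|(1,x)\|_v^{-2}\le1\qquad\text{for }g=za(y)n(x)k\in G(F_v).
\end{equation}
By the Bruhat decomposition it follows that, for $\gamma\in G(F)$,
\begin{equation}\label{cusp}
H(g)>1\ \text{ and }\ H(\gamma g)>1\quad\Longrightarrow\quad\gamma\in B(F).
\end{equation}

\subsection{Representations and $L$-functions}
Let $\sigma$ be a unitary cuspidal or unitary Eisenstein representation of
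$G(\A)$, with $L(s,\sigma)=\sum_\fn\lambda_\sigma(\fn)\Nm\fn^{-s}$.

\subsubsection{Conductors}
We have $C(\sigma)=\prod_vC_v(\sigma)$, where the product over $v<\infty$ is
the norm of the level. If $v\mid\infty$ and
$L_v(s,\sigma)=\Gamma_v(s+\beta_1)\Gamma_v(s+\beta_2)$, then
$C_v(\sigma)=c_v(\sigma)^{d_v}$ with $c_v(\sigma)=(1+|\beta_1|)(1+|\beta_2|)$.

The algebra $\mathfrak{gl}_2(F_v)\otimes_\R\C$ has one factor
$\mathfrak{gl}_2(\C)$ for each $\R$-embedding $\iota:F_v\to\C$. In each factor,
with matrix units $e_{jk}$, the infinitesimal character $(\mu_1,\mu_2)$ of
$\sigma_v$ is defined by
\begin{equation}\label{cas}
e_{11}+e_{22}=\mu_1+\mu_2,\qquad
\sum_{j,k}e_{jk}e_{kj}=\mu_1^2+\mu_2^2-\tfrac12 .
\end{equation}
The classification of generic unitary representations shows that
\begin{equation}\label{cv}
c_v(\sigma)\asymp(1+|\mu_1|)(1+|\mu_2|).
\end{equation}

\subsubsection{Bounds for Hecke eigenvalues}
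The meaning of $\vartheta$ is that every $\sigma_v$ is either tempered or a
unitary twist of a complementary series $|\cdot|_v^\nu\boxplus|\cdot|_v^{-\nu}$
with $0<\nu\le\vartheta$; see \cite[Theorem 1]{BB11}. In particular
$\lambda_\sigma(\fn)\ll\Nm\fn^{\vartheta+\varepsilon}$. For Eisenstein $\sigma$
we have $|\lambda_\sigma(\fp)|\le2$. We also use the Rankin--Selberg bounds
\cite{Iwa92,Li10}
\begin{equation}\label{rs}
\sum_{\Nm\fn\le x}|\lambda_\sigma(\fn)|^2\ll x\,(xC(\sigma))^\varepsilon,\qquad
L(1,\sigma,\mathrm{Ad})\ll C(\sigma)^\varepsilon,
\end{equation}
the second for cuspidal $\sigma$ only.

\subsubsection{Whittaker functions}\label{sec:whit}
Let $\sigma$ be cuspidal of level $\fN$. The following facts can be found in
\cite{Cas73}, \cite{JS81} and \cite[\S2]{Wu14}. A smooth factorizable vector
$\phi\in\sigma$ has the expansion
$\phi(g)=\sum_{\alpha\in F^\times}W(a(\alpha)g)$, where $W=\prod_vW_v$ is its
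Whittaker function for the standard additive character. The norm
$\|W_v\|^2=\int_{F_v^\times}|W_v(a(y))|^2d^\times y$ is $G(F_v)$-invariant, and
\begin{equation}\label{norm}
\|\phi\|_2^2\asymp L(1,\sigma,\mathrm{Ad})\prod_{v\mid\infty}\|W_v\|^2
\prod_{v<\infty}\frac{\zeta_v(2)\|W_v\|^2}{L_v(1,\sigma\times\widetilde\sigma)}.
\end{equation}
For $v\mid\infty$, every element of $C_c^\infty(F_v^\times)$ is the Kirillov
function $y\mapsto W_v(a(y))$ of a smooth vector. The newvector $W_\fin$ is
$K_1(\fN)$-invariant. Its value at $a(y)$ is $\lambda_\sigma(\fn)\Nm\fn^{-1/2}$
if $\fn=y\mathfrak D$ is integral, and $0$ otherwise.

\subsubsection{Rankin--Selberg $L$-functions}\label{sec:L}
See \cite{BH97,Bru06,Li10} and \cite[Chapter 5]{IK04} for this paragraph. Let
$\Lambda(s)=\gamma(s)L(s,\widetilde\pi\times\pi')$ be the completed
$L$-function, with the conductor included in $\gamma(s)$. Then
$\Lambda(s)=\epsilon\overline{\Lambda(1-\overline s)}$ with $|\epsilon|=1$. The
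function $\Lambda$ is entire unless $\pi\simeq\pi'\otimes|\cdot|^{it}$ for some
$t\in\R$, in which case it has simple poles at $it$ and $1+it$. Away from its
poles it is bounded in vertical strips. No local factor has a pole in
$\Re s>2\vartheta$.

Put $Q_0=C(\pi)C(\pi')$. The analytic conductor of $\widetilde\pi\times\pi'$ is
$O(Q_0^2)$. Hence the convexity bound reads
$L(1/2,\widetilde\pi\times\pi')\ll Q_0^{1/2+\varepsilon}$, and Stirling's
formula gives
\begin{equation}\label{stir}
\gamma(1/2+s)/\gamma(1/2)\ll_r Q_0^{\,r}\,e^{O(|\Im s|)}\qquad(\Re s=r>0).
\end{equation}

\subsection{Hecke Operators}
For an integral ideal $\fl=\prod\fp^{e_\fp}$, put
$h_\fl=a(\prod\varpi_\fp^{e_\fp})$ and $K_\fl=\prod_{\fp\mid\fl}K_\fp$. On
$K_\fl$-invariant functions with unitary central character $\omega$, let
\[
\mathcal A_\fl\Phi(g)=\int_{K_\fl}\Phi(gkh_\fl)\,dk .
\]
Thus $\langle h_\fl\Phi,\Phi'\rangle=\langle\mathcal A_\fl\Phi,\Phi'\rangle$
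whenever $\Phi'$ is $K_\fl$-invariant. Let $\mathcal T_\fl$ be the Hecke
operator with eigenvalues $\lambda_\sigma(\fl)$. Both families are
multiplicative in $\fl$. With $q=\Nm\fp$ and $z=\omega(\varpi_\fp)$,
\begin{equation}\label{hecke}
\mathcal T_{\fp^e}^*=\overline z^{\,e}\,\mathcal T_{\fp^e},\qquad
\mathcal T_{\fp^e}^2=\sum_{j=0}^ez^{e-j}\mathcal T_{\fp^{2j}},\qquad
\mathcal T_{\fp^e}=q^{-e/2}\sum_{0\le j\le e/2}z^j\,n_{e-2j}\,
\mathcal A_{\fp^{e-2j}},
\end{equation}
where $n_0=1$ and $n_e=q^e+q^{e-1}$ for $e\ge1$. Consequently, if $\fl$ is a
product of at most four primes, then $\mathcal A_\fl$ acts on the $K_\fl$-fixed
vectors of $\sigma$ by a scalar of size
\begin{equation}\label{sph}
\ll\Nm\fl^{-1/2}\prod_{\fp\mid\fl}(1+|\lambda_\sigma(\fp)|)^4 .
\end{equation}

\subsection{The Spectral Decomposition}
The space of square-integrable automorphic functions with central character
$\chi$ is the sum of its cuspidal, continuous and residual parts \cite{GJ79}.
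The residual part is spanned by the functions $\eta\circ\det$ with
$\eta^2=\chi$, which we write simply as $\eta$. Let $\Phi_\res$ denote the
projection of $\Phi$ to it. We need three standard consequences for $L^2(X)$.

First, suppose that $\Phi$ is invariant under
$a(\widehat{\mathcal O}^\times)$. Then $\Phi_\res$ involves only the $O(1)$
characters with $\eta^2=1$ that are unramified at all finite places, so
\begin{equation}\label{resid}
\|\Phi_\res\|_\infty\ll\|\Phi\|_1 .
\end{equation}

Second, for $b\in C_c^\infty(X_B)$ put
$E_b(g)=\sum_{\gamma\in B(F)\backslash G(F)}b(\gamma g)$. The inner product
formula for these series \cite[\S\S3--4]{GJ79}, in which the intertwining
operator is unitary, gives $\|E_b-(E_b)_\res\|_2\ll\|b\|_{L^2(X_B)}$. By
duality, the constant term $\Phi^N(g)=\int_{F\backslash\A}\Phi(n(x)g)\,dx$
satisfies
\begin{equation}\label{const}
\|\Phi^N\|_{L^2(X_B)}\ll\|\Phi\|_2\qquad\text{if }\Phi_\res=0 .
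\end{equation}

Third, let $S$ be a finite set of places, and let $\xi$ be an idele with
$|\xi_v|_v\ge1$ for $v\in S$ and $\xi_v=1$ otherwise. The spherical function of
an unramified $\sigma_v$ is $\ll(1+\log|\xi_v|_v)|\xi_v|_v^{-1/2+\vartheta}$ at
$a(\xi_v)^{\pm1}$. Hence, for $K_S$-invariant $\Theta,\beta\in L^2(X)$,
\begin{equation}\label{mix}
\int_X(\Theta-\Theta_\res)(ga(\xi)^{-1})\,\beta(g)\,dg
\ll|\xi|^{-1/2+\vartheta+\varepsilon}\|\Theta\|_2\|\beta\|_2 .
\end{equation}

\subsection{An Elementary Identity}
For $I\subseteq\{1,\dots,n\}$ put $\kappa_I(t)=\prod_{i\in I}(t_i-1)$ and
$\partial_I=\prod_{i\in I}\partial/\partial t_i$. Integration by parts in each
variable shows that, for smooth $\Phi$,
\begin{equation}\label{ftc}
\Phi(0)=\sum_I\int_{[0,1]^n}\kappa_I(t)\,\partial_I\Phi(t)\,dt,
\qquad\text{so}\qquad
|\Phi(0)|^2\le2^n\sum_I\int_{[0,1]^n}|\partial_I\Phi|^2 .
\end{equation}

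\section{Choice of the Automorphic Data}\label{sec3}

\subsection{Parameters}
Let $\pi,\pi'$ have levels $\fN,\fN'$ and central characters $\omega,\omega'$.
Put
\[
\fq=\fN\fN',\qquad\chi=\omega\overline{\omega'},\qquad C'=C(\pi'),\qquad
\delta=(1-2\vartheta)/8 .
\]
Let $S$ consist of the archimedean places and the primes dividing
$\fq\mathfrak D$. Fix $\varepsilon>0$, small in terms of $F$. Define an idele
$\xi$ by
\[
\xi_v=\varpi_v^{-\operatorname{ord}_v\fq}\quad(v<\infty),\qquad
\xi_v=Q_0^\varepsilon\,c_v(\pi)c_v(\pi')\quad(v\mid\infty),
\]
and let $Q=|\xi|=Q_0^{1+d\varepsilon}$. By the convexity bound, we may assume
that $Q$ is large in terms of $F$ and $\varepsilon$. We write $x\lesssim y$ for
$x\ll Q^{c\varepsilon}y$, where $c$ depends only on $F$.

\subsection{Choice of Cusp Forms}
For each $v\mid\infty$, fix a nonzero, nonnegative
$b_v\in C_c^\infty(F_v^\times)$. For $\sigma\in\{\pi,\pi'\}$, let
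$\phi_\sigma\in\sigma$ be the vector that is the newvector at the finite places
and has Kirillov function $b_v$ at each $v\mid\infty$.

Take as real basis of $\mathfrak{gl}_2(F_v)$ the matrix units, together with
their multiples by $i$ if $v$ is complex. A \emph{$\sigma$-monomial} of order
$j\ge0$ is a product $D$ of $j$ operators $\mathsf X/c_v(\sigma)$, where
$\mathsf X$ is a basis element at some $v\mid\infty$. We call $D\phi_\sigma$ a
\emph{standard vector} of order $j$. All orders that occur below are bounded in
terms of $d$.

\begin{lemma}\label{lem:norms}
Every standard vector $\phi\in\sigma$ satisfies $\|\phi\|_2\lesssim1$ and
$\|\phi\|_\infty\lesssim C(\sigma)^{3/2}$.
\end{lemma}

\begin{proof}
Let $W=\prod W_v$ be the Whittaker function of $\phi$, and let $v\mid\infty$.
In the Kirillov model, and in the factor attached to $\iota$, the element
$e_{12}$ acts as multiplication by $2\pi i\,\iota(y)$, and $e_{11}$ acts as
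$\partial=\iota(y)\,\partial/\partial\iota(y)$. By \eqref{cas},
\[
e_{22}=\mu_1+\mu_2-\partial,\qquad
e_{12}e_{21}=-(\partial-\mu_1-\tfrac12)(\partial-\mu_2-\tfrac12).
\]
By \eqref{cv}, each $\mathsf X/c_v(\sigma)$ is therefore a differential
operator whose coefficients and their derivatives are $O(1)$ on the support of
$b_v$. Hence $\|W_v\|\ll1$. In \eqref{norm}, the finite factors equal $1$ where
$\sigma$ is unramified and are $O(1)$ elsewhere. So \eqref{rs} gives
$\|\phi\|_2\lesssim1$.

We next bound $W_v(a(y)k)$ for $k\in K_v$. For $v\mid\infty$, the invariance of
the norm and the boundedness of $\mathrm{Ad}(K_v)$ give $\|DkW_v\|\ll1$ for
every $\sigma$-monomial $D$ at $v$. Apply \eqref{ftc} to the function
$t\mapsto(DkW_v)(a(ye^{t/c_v(\sigma)}))$ on $[0,1]^{d_v}\subset F_v$. This gives
$(DkW_v)(a(y))\ll C_v(\sigma)^{1/2}$. Using this for the identity and for
$(e_{12}/c_v(\sigma))^{2d_v}$, we get
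\[
W_v(a(y)k)\ll C_v(\sigma)^{1/2}\,(1+|y|_v/C_v(\sigma))^{-2}.
\]

Now let $v<\infty$ and $C_v(\sigma)=q_v^r$. The vector $kW_v$ is fixed by the
principal congruence subgroup of level $\varpi_v^r$. Its Kirillov function is
therefore supported in $\varpi_v^{-r}\mathfrak D_v^{-1}$. If $r\ge1$, this
function is also invariant under $1+\varpi_v^r\mathcal O_v$, so it is bounded
by $q_v^{r/2}\|W_v\|\ll C_v(\sigma)^{1/2}$. The places with $r=0$ together
contribute $\lambda_\sigma(\fn)\Nm\fn^{-1/2}\ll1$ for some $\fn$.

By reduction theory it suffices to bound $\phi$ at $n(x)a(y)k$ with $|y|\gg1$.
For any idele $t$, there are $O(|t|)$ elements $\alpha\in F^\times$ with
$|\alpha|_v\le|t_v|_v$ for all $v$. Summing the Whittaker expansion over dyadic
ranges of $1+|\alpha y_v|_v/C_v(\sigma)$, $v\mid\infty$, we obtain
\[
\phi(n(x)a(y)k)\lesssim C(\sigma)^{1/2}\cdot C(\sigma)/|y|\ll C(\sigma)^{3/2}.
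\qedhere
\]
\end{proof}

The next lemma allows us to pass to $K_S$-invariant functions.

\begin{lemma}\label{lem:dom}
Let $\Phi$ be a smooth function on $\oG(\A)$ that is right invariant under
$K_0(\fN')\cap K_S$. Then
\[
|\Phi(g)|^2\lesssim C'^{3/2}\sum_D\int_{K_S}|D\Phi(gk)|^2\,dk,
\]
where $D$ runs over the $\pi'$-monomials of order at most $2d$.
\end{lemma}

\begin{proof}
Fix a basis $\mathsf X_1,\dots,\mathsf X_n$ of the Lie algebra of
$K_\infty\cap\mathrm{SL}_2(F_\infty)$, with $\mathsf X_i$ belonging to a single
place $v_i$. Scale it so that $t\mapsto\prod_i\exp(t_i\mathsf X_i)$ is a chart
near $[0,1]^n$. Apply \eqref{ftc} to
$t\mapsto\Phi\big(g\prod_i\exp(t_i\mathsf X_i/c_{v_i}(\pi'))\big)$. Each
$\partial_I$ becomes a combination, with bounded coefficients, of
$\pi'$-monomials of order at most $n\le2d$. Passing from $dt$ to Haar measure
costs $\prod_ic_{v_i}(\pi')\le\prod_{v\mid\infty}C_v(\pi')^{3/2}$. Extending
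the integral to the finite places of $S$ costs
$[K_\fin:K_0(\fN')]\lesssim\Nm\fN'$.
\end{proof}

\subsection{Construction of Eisenstein Series}\label{sec:eis}
If $\chi=|\cdot|^{2it_0}$ for some $t_0\in\R$, put $s_0=1+it_0$. Otherwise put
$s_0=1$. Fix a nonzero, nonnegative $u_0\in C_c^\infty((1,2))$, and let
\[
u(y)=\frac{yu_0'(y)-s_0u_0(y)}{1/2-s_0}.
\]
The function $u$ and its derivatives are bounded uniformly in $s_0$, and
\begin{equation}\label{mellin}
\widetilde u(s):=\int_0^\infty u(y)y^{-s}\,\frac{dy}{y}
=\frac{s-s_0}{1/2-s_0}\,\widetilde u_0(s).
\end{equation}
The zero at $s_0$ will remove both the poles of $\Lambda(s)$ and the residual
part of our Eisenstein series.

Let $Y>0$ and $I\subseteq\{1,\dots,d\}$, and assume that
\begin{equation}\label{T}
T:=3^{-d}QY\quad\text{satisfies}\quad4\le T\le Q^{1/2}.
\end{equation}
Suppose that $g\in G(\A)$ has the form
\begin{equation}\label{coord}
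g=z\,n(x)\,a(y)\,n'(t/\xi_\infty)\,k,\qquad
t\in[0,1]^d\subset F_\infty,\quad k\in K_1(\fq).
\end{equation}
Then we put $f_0(g)=\chi(z)\kappa_I(t)$ and $\mathsf y(g)=|y|$. These are well
defined, because the conductor of $\chi$ divides $\fq$. Set
\[
f(g)=f_0(g)\,u(\mathsf y(g)/Y),\qquad
E(g)=\sum_{\gamma\in B(F)\backslash G(F)}f(\gamma g),
\]
with $f_0(g)=f(g)=0$ if $g$ is not of the form \eqref{coord}. The function $f$
is bounded and left $B(F)N(\A)$-invariant, and it has central character $\chi$.

\begin{lemma}\label{lem:eis}
The following statements hold.
\begin{enumerate}
\item[(a)] If $f(g)\ne0$, then $H(ga(\xi))\ge T$.
\item[(b)] We have $\int_{K_S}|f(gk)|^2dk\ll Q^{-1}$ for all $g$, and
$\|E\|_2^2=\|f\|_{L^2(X_B)}^2\ll T^{-1}$.
\item[(c)] The function $E$ is bounded and lies in the continuous spectrum.
\end{enumerate}
\end{lemma}

\begin{proof}
For $g$ as in \eqref{coord} we have
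$H(ga(\xi))=Q|y|\prod_{v\mid\infty}\|(t_v,1)\|_v^{-2}\ge3^{-d}Q|y|$. This
proves (a). By (a) and \eqref{cusp}, the sum defining $E(g)$ has at most one
nonzero term. Hence $E$ is bounded and $\|E\|_2=\|f\|_{L^2(X_B)}$.

If $f(g)\ne0$, then $H(g)\asymp Y$. Moreover $|g_{21}/g_{22}|_v$ is at most
$|\xi_v|_v^{-1}$ for $v\mid\fq$, and at most $2|\xi_v|_v^{-1}$ for
$v\mid\infty$. These conditions on the bottom row cut out a subset of measure
$O(Q^{-1})$ in each coset $gK_S$. This proves (b).

By unfolding, $E$ is orthogonal to all cusp forms. For $\eta^2=\chi$,
\[
\langle E,\eta\rangle=\int_Kf_0(k)\overline\eta(\det k)
\int_{F^\times\backslash\A^\times}u\Big(\frac{|y|\,\mathsf y(k)}{Y}\Big)
\overline\eta(y)\,\frac{d^\times y}{|y|}\,dk .
\]
The inner integral vanishes unless $\eta=|\cdot|^{it}$. In that case $t=t_0$,
and the integral is a multiple of $\widetilde u(s_0)=0$. This proves (c).
\end{proof}

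\section{Reduction to Periods}\label{sec4}

This section proves the following bound.

\begin{prop}\label{prop:period}
We have
\[
L(1/2,\widetilde\pi\times\pi')\lesssim
Q^{3/8}+Q^{1/2}\sup\,T^{1/2}|\langle\phi E,\varphi\rangle|,
\]
where the supremum is over all series $E$ of \S\ref{sec:eis} and all standard
vectors $\phi\in\pi'$, $\varphi\in\pi$ of order at most $d$.
\end{prop}

For smooth vectors $\phi\in\pi'$, $\varphi\in\pi$ and any $Y>0$, put
\[
\mathcal Z(Y;\phi,\varphi)=\int_{F^\times\backslash\A^\times}
\int_{F\backslash\A}(\phi\overline\varphi)(n(x)a(y))\,
u\Big(\frac{|y|}{Y}\Big)\,dx\,\frac{d^\times y}{|y|},
\]
and abbreviate $\mathcal Z(Y)=\mathcal Z(Y;\phi_{\pi'},\phi_\pi)$.

\subsection{An Approximate Functional Equation}

\begin{lemma}\label{lem:afe}
We have
$L(1/2,\widetilde\pi\times\pi')\lesssim Q^{3/8}+\sup Y^{1/2}|\mathcal Z(Y)|$,
where $Y$ runs over the range \eqref{T}.
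\end{lemma}

\begin{proof}
The Whittaker expansions give
$\mathcal Z(Y)=\sum_\fn\lambda_{\pi'}(\fn)\overline{\lambda_\pi(\fn)}\,
u_1(Y\Nm\fn)$, where $u_1\ll1$ is supported in a fixed compact subset of
$(0,\infty)$. So $\mathcal Z(Y)$ vanishes unless $Y\ll1$, and
$\mathcal Z(Y)\ll Y^{-5/4}$ because $2\vartheta<1/4$. For $\Re s>2$ we have
\[
\int_0^\infty\mathcal Z(Y)Y^s\,\frac{dY}{Y}=J(s)Z(s),\qquad
Z(s)=\sum_\fn\frac{\lambda_{\pi'}(\fn)\overline{\lambda_\pi(\fn)}}{\Nm\fn^s},
\]
where
\[
J(s)=\widetilde u(s)\,\Nm\mathfrak D^{s-1}
\prod_{v\mid\infty}\int_{F_v^\times}b_v(y)^2|y|_v^{s-1}d^\times y .
\]
The function $J$ is entire and is $O(1)$ in vertical strips. By \eqref{mellin},
$J(s_0)=0$, and $J(1/2)$ is a positive constant depending only on $F$.

Write $L(s,\widetilde\pi\times\pi')=R(s)Z(s)$. The Euler factor of $R(s)$ at
$v\nmid\fq$ is $L_v(2s,\overline\chi)$. At $v\mid\fq$ it is a quotient of
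products of at most four terms $1-\alpha q_v^{-s}$ with
$|\alpha|\le q_v^{2\vartheta}$. Hence $R(1/2+s)$ is holomorphic and
$O_r(Q^\varepsilon)$ in $\Re s\ge r>0$.

Consider
\[
\Xi(s)=\gamma(1/2)^{-1}\Lambda(1/2+s)\,e^{s^2}J(1/2+s)\,
\overline{J(1/2-\overline s)}.
\]
If $\pi\simeq\pi'\otimes|\cdot|^{it}$, then $t=t_0$, and the two factors $J$
cancel the poles of $\Lambda$. So $\Xi$ is entire. It decays rapidly in
vertical strips, and $\Xi(s)=\epsilon'\,\overline{\Xi(-\overline s)}$ with
$|\epsilon'|=1$. By Cauchy's theorem,
\[
J(1/2)^2|L(1/2,\widetilde\pi\times\pi')|
\le2\Big|\frac1{2\pi i}\int_{(2)}\Xi(s)\frac{ds}s\Big|
=2\Big|\int_0^\infty Y^{1/2}\mathcal Z(Y)\mathcal V(Y)\frac{dY}Y\Big|,
\]
where
\[
\mathcal V(Y)=\frac1{2\pi i}\int_{(2)}\frac{\gamma(1/2+s)}{\gamma(1/2)}\,
R(1/2+s)\,\overline{J(1/2-\overline s)}\,e^{s^2}Y^s\,\frac{ds}s .
\]
By \eqref{stir}, $\mathcal V(Y)\ll_rQ^\varepsilon(Q_0Y)^r$ for every $r>0$. In
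the range $T<4$ we have $Q_0Y\ll Q_0^{-\varepsilon}$, so a large $r$ shows that
this range contributes $O(1)$. Elsewhere we take $r=\varepsilon$. The range
$T>Q^{1/2}$ then contributes $\lesssim Q^{3/8}$, since
$Y^{1/2}\mathcal Z(Y)\ll Y^{-3/4}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:period}}
Let $Y$ satisfy \eqref{T}, and write $n_t=n'(t/\xi_\infty)$. Apply \eqref{ftc}
to $t\mapsto\mathcal Z(Y;n_t\phi_{\pi'},n_t\phi_\pi)$. Since
$\xi_v\ge\max\{c_v(\pi),c_v(\pi')\}$, the Leibniz rule shows that
$\mathcal Z(Y)$ is a combination, with coefficients of size at most $1$, of
$O(1)$ integrals
\begin{equation}\label{thick}
\int_{[0,1]^d}\kappa_I(t)\,\mathcal Z(Y;n_t\phi,n_t\varphi)\,dt,
\end{equation}
where $\phi$ and $\varphi$ are standard vectors of order at most $d$.

On the other hand, $\langle\phi E,\varphi\rangle$ unfolds to the integral of
$\phi\overline\varphi f$ over $A(F)N(F)\backslash\oG(\A)$. The integrand is
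invariant under $Z(\A)K_1(\fq)$, hence under $K_0(\fq)$. In the coordinates
$n(x)a(y)n'(c)$, Haar measure on $\oG(F_\infty)$ is a constant multiple of
$|y|^{-1}dx\,d^\times y\,dc$. Therefore \eqref{thick} equals
\[
c_F\,|\xi_\infty|\,[K_\fin:K_0(\fq)]\,\langle\phi E,\varphi\rangle
\lesssim Q\,|\langle\phi E,\varphi\rangle|,
\]
with $c_F$ depending only on $F$. Since $QY^{1/2}\asymp(QT)^{1/2}$, the
proposition follows from Lemma \ref{lem:afe}. \qed

\section{Equidistribution of the Eisenstein Series}\label{sec5}

Put $M=Q^{2\delta}$. Throughout this section, $\fl$ is an integral ideal prime
to $S$ with $\Nm\fl\le M$, and $h=h_\fl$. Note that $h$ commutes with $a(\xi)$,
and that
\begin{equation}\label{Hh}
\Nm\fl^{-1}H(g)\le H(gh)\le\Nm\fl\cdot H(g).
\end{equation}
Our goal is the following estimate.

\begin{prop}\label{prop:equi}
Let $\Psi$ be a smooth function on $X$, invariant under
$K_0(\fN')\cap hK_0(\fN')h^{-1}$. Suppose that $\|D\Psi\|_\infty\le1$ for all
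$\pi'$-monomials $D$ of order at most $2d+2$, and that $\Psi_\res=0$. Then
\[
\int_X\Psi(g)E(gh)\overline{E(g)}\,dg\lesssim C'^{3/4}\,T^{-1}Q^{-\delta}.
\]
\end{prop}

Observe that $(D\Psi)_\res=0$ as well. Unfold $\overline E$ and apply the
Bruhat decomposition to $E(gh)$. The integral becomes
$\mathcal I_{\mathrm{small}}+\mathcal I_{\mathrm{big}}$, where
\[
\mathcal I_{\mathrm{small}}=\int_{X_B}\Psi^N(g)f(gh)\overline{f(g)}\,dg,\qquad
\mathcal I_{\mathrm{big}}=\int_{A(F)\backslash\oG(\A)}\Psi(g)f(wgh)
\overline{f(g)}\,dg .
\]

\subsection{The Small Cell}

\begin{lemma}\label{lem:small}
We have $\mathcal I_{\mathrm{small}}\lesssim C'^{3/4}\,T^{-1}Q^{-1/4}$.
\end{lemma}

\begin{proof}
Apply Cauchy--Schwarz, and then Lemma \ref{lem:dom} to $\Psi^N$. This gives
\[
|\mathcal I_{\mathrm{small}}|^2\lesssim\|f\|_{L^2(X_B)}^2\,C'^{3/2}\sum_D
\int_{X_B}|(D\Psi)^N(g)|^2\int_{K_S}|f(gk)|^2\,dk\,dg .
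\]
By Lemma \ref{lem:eis}(b) and \eqref{const}, this is
$\lesssim C'^{3/2}T^{-1}Q^{-1}$. Now use $T\le Q^{1/2}$.
\end{proof}

\subsection{The Support of the Big Cell}
Let
\[
\Omega=\{g\in\oG(\A):\ H(g)\ge T/2,\ H(wgh)\ge T/2\}.
\]

\begin{lemma}\label{lem:omega}
The map $A(F)\backslash\Omega\to X$ is injective, and
$\Vol(A(F)\backslash\Omega)\lesssim T^{-2}$.
\end{lemma}

\begin{proof}
Suppose that $g$ and $\gamma g$ lie in $\Omega$, with $\gamma\in G(F)$. By
\eqref{cusp}, both $\gamma$ and $w\gamma w$ are upper triangular. So $\gamma$
is diagonal, which proves injectivity.

For $s>1$ we have $\int_\A H(wn(x)g)^s\,dx=c(s)H(g)^{1-s}$, where
$c(s)=\prod_v\int_{F_v}\|(1,x)\|_v^{-2s}dx$ is finite. Taking
$s=1+\varepsilon$ and using \eqref{Hh}, we find
\[
\Vol(A(F)\backslash\Omega)\le\int_{\substack{g\in X_B\\H(g)\ge T/2}}
\int_\A\Big(\frac{2H(wn(x)gh)}T\Big)^{1+\varepsilon}dx\,dg
\ll T^{-2}\,\Nm\fl^\varepsilon.\qedhere
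\]
\end{proof}

\subsection{The Second Amplifier}
Let $\mathcal M$ be the set of primes $\fm\notin S$ with $M<\Nm\fm\le2M$. Since
$\#S\ll\log Q$, we have $\#\mathcal M\gg M/\log M$. No prime of $\mathcal M$
divides $\fl$. Put $a_\fm=a(\varpi_\fm)$. An \emph{amplified average} is a
function
\[
U(g)=\frac1{\#\mathcal M}\sum_{\fm\in\mathcal M}\alpha_\fm\Psi(ga_\fm),
\qquad|\alpha_\fm|=1 .
\]

\begin{lemma}\label{lem:L2}
For every amplified average $U$ and every $\pi'$-monomial $D$ of order at most
$2d$, we have $\|DU\|_2^2\lesssim M^{-1}$.
\end{lemma}

\begin{proof}
Put $\Psi_1=D\Psi$. For $\fm\ne\fm'$ we have
$\langle a_\fm\Psi_1,a_{\fm'}\Psi_1\rangle
=\langle\mathcal A_\fm\Psi_1,\mathcal A_{\fm'}\Psi_1\rangle$. Hence
\[
(\#\mathcal M)^2\|DU\|_2^2\le\#\mathcal M\cdot\|\Psi_1\|_2^2
+\Big\|\sum_\fm\alpha_\fm\mathcal A_\fm\Psi_1\Big\|_2^2 .
\]
Let $\mu$ be the spectral measure of $\Psi_1$. It has mass $O(1)$, and it is
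carried by cuspidal and Eisenstein representations $\sigma$ with trivial
central character and level dividing $\fN'\fl$. By \eqref{hecke} and
\eqref{rs}, the last term is at most
\[
\frac{\#\mathcal M}M\int\sum_{\fm\in\mathcal M}|\lambda_\sigma(\fm)|^2\,
d\mu(\sigma)\ll\#\mathcal M\int(MC(\sigma))^\varepsilon\,d\mu(\sigma).
\]
For $v\mid\infty$, the Casimir operator in \eqref{cas} sends $\Psi_1$ to a
function of size $O(c_v(\pi')^2)$. Since $\mu_2=-\mu_1$ for our $\sigma$, it
follows from \eqref{cv} that $\int c_v(\sigma)^2d\mu\ll Q^4$. H\"older's
inequality now gives $\int C(\sigma)^\varepsilon d\mu\lesssim1$.
\end{proof}

Let
\[
G'=\{g\in\oG(\A):\ g_\fm\in A(F_\fm)\text{ for all }\fm\in\mathcal M\}.
\]
This group contains $A(\A)$, and every $a_\fm$ lies in its center. We give it
the product measure, using $d^\times y$ on each $A(F_\fm)$. Let $J$ be a
compact open subgroup of $\prod_{\fm\in\mathcal M}\oG(F_\fm)$ that contains
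$\prod_\fm a(\mathcal O_\fm^\times)$. For right $J$-invariant functions $\Phi$
we then have
\begin{equation}\label{fatten}
\int_{A(F)\backslash G'J}\Phi(g)\,dg=\Vol(J)\int_{A(F)\backslash G'}\Phi(g)\,dg,
\end{equation}
where $\Vol(K_{\mathcal M})=1$. Put
\[
\mathcal R=\{g\in G':\ H(g)\ge TM,\ H(wgh)\ge T/(2M)\},\qquad
V=\Vol(A(F)\backslash\mathcal R).
\]
The set $\mathcal R$ is right invariant under $K_S$ and under
$\prod_\fm a(\mathcal O_\fm^\times)$. For $g\in G'$, multiplication by $a_\fm$
divides $H(g)$ by $\Nm\fm$ and multiplies $H(wgh)$ by $\Nm\fm$. Therefore
\begin{equation}\label{ROmega}
\mathcal R\,a_\fm K_{\mathcal M}\subseteq\Omega\quad(\fm\in\mathcal M),
\qquad\text{and so}\qquad V\lesssim T^{-2}
\end{equation}
by \eqref{fatten} and Lemma \ref{lem:omega}.

\begin{lemma}\label{lem:amp}
We have
\[
\mathcal I_{\mathrm{big}}\ll\sup_U\int_{A(F)\backslash\mathcal R}
|U(ga(\xi)^{-1})|\,dg,
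\]
where $U$ runs over the amplified averages.
\end{lemma}

\begin{proof}
Put $\mathcal K(g)=f(wgh)\overline{f(g)}$. Suppose that $\mathcal K(g)\ne0$,
and let $g'=ga(\xi)$. Lemma \ref{lem:eis}(a) and \eqref{Hh} give
$H(g')H(wg')\ge T^2/\Nm\fl>M^{-2}$. If $g_\fm\notin A(F_\fm)K_\fm$ for some
$\fm\in\mathcal M$, then \eqref{had} would give $H(g')H(wg')\le\Nm\fm^{-2}$.
Hence $\mathcal K$ is supported in $G'K_{\mathcal M}$.

By \eqref{fatten} and the substitution $g\mapsto ga_\fm=a_\fm g$, we obtain
\begin{equation}\label{shift}
\mathcal I_{\mathrm{big}}=\int_{A(F)\backslash G'}\Psi(g)\mathcal K(g)\,dg
=\frac1{\#\mathcal M}\sum_{\fm\in\mathcal M}
\int_{A(F)\backslash G'}\Psi(ga_\fm)\mathcal K(a_\fm g)\,dg .
\end{equation}
By Lemma \ref{lem:eis}(a), $\mathcal K(a_\fm g)$ vanishes unless
$ga(\xi)\in\mathcal R$. We restrict all the integrals to this set, which does
not depend on $\fm$. Since $wa_\fm=\varpi_\fm a_\fm^{-1}w$, we have
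\[
\mathcal K(a_\fm g)=\chi(\varpi_\fm)\,f_0(wgh)\overline{f_0(g)}\;
u\Big(\frac{\Nm\fm\cdot\mathsf y(wgh)}Y\Big)\,
\overline u\Big(\frac{\mathsf y(g)}{\Nm\fm\cdot Y}\Big).
\]
Write $u(y)=\int_\R\widehat u(\tau)y^{i\tau}d\tau$, where
$\int|\widehat u|\ll1$, and insert this for both factors. For fixed
$\tau_1,\tau_2$, the kernel is a function of $g$ bounded by $1$, multiplied by
$\alpha_\fm=\chi(\varpi_\fm)\Nm\fm^{i(\tau_1+\tau_2)}$. The lemma follows on
moving the sum in \eqref{shift} inside the integral.
\end{proof}

\subsection{Mixing}

\begin{lemma}\label{lem:mix}
Every amplified average $U$ satisfies
\[
\int_{A(F)\backslash\mathcal R}|U(ga(\xi)^{-1})|^2\,dg\lesssim
C'^{3/2}\big(VM^{-1}+V^{1/2}MQ^{-4\delta}\big).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:dom}, at the cost of the factor $C'^{3/2}$ we may replace
$|U|^2$ by
\[
\Theta(g)=\int_{K_S}|DU(gk)|^2dk
=\frac1{(\#\mathcal M)^2}\sum_{\fm,\fm'}
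\alpha_\fm\overline{\alpha_{\fm'}}\,\Theta_{\fm,\fm'}(g),
\]
where $D$ is a $\pi'$-monomial of order at most $2d$ and
\[
\Theta_{\fm,\fm'}(g)=\int_{K_S}D\Psi(gka_\fm)\overline{D\Psi(gka_{\fm'})}\,dk .
\]
The function $\Theta$ is invariant under $a(\widehat{\mathcal O}^\times)$. So
\eqref{resid} and Lemma \ref{lem:L2} give
$\|\Theta_\res\|_\infty\ll\|DU\|_2^2\lesssim M^{-1}$, and $\Theta_\res$
contributes $\lesssim VM^{-1}$.

It remains to treat $\Theta^\circ=\Theta_{\fm,\fm'}-(\Theta_{\fm,\fm'})_\res$
for each pair $\fm,\fm'$. This function has norm $O(1)$. It is invariant under
$K_S$ and under
\[
J=a_\fm K_{\mathcal M}a_\fm^{-1}\cap a_{\fm'}K_{\mathcal M}a_{\fm'}^{-1},
\qquad\Vol(J)\ge(2M+1)^{-2}.
\]
By \eqref{ROmega} we have $\mathcal RJ\subseteq\Omega a_\fm^{-1}$. Hence
$A(F)\backslash\mathcal RJ$ injects into $X$, by Lemma \ref{lem:omega}. Let
$\beta$ be the indicator function of its image, divided by $\Vol(J)$. Then
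$\beta$ is $K_S$-invariant, and \eqref{fatten} gives
$\|\beta\|_2^2=V/\Vol(J)\ll VM^2$. By \eqref{fatten} and \eqref{mix},
\[
\int_{A(F)\backslash\mathcal R}\Theta^\circ(ga(\xi)^{-1})\,dg
=\int_X\Theta^\circ(ga(\xi)^{-1})\beta(g)\,dg
\lesssim Q^{-1/2+\vartheta}\,V^{1/2}M .
\]
This suffices, since $1/2-\vartheta=4\delta$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:equi}}
Lemma \ref{lem:amp}, Cauchy--Schwarz and Lemma \ref{lem:mix} give
\[
|\mathcal I_{\mathrm{big}}|^2\lesssim
C'^{3/2}\big(V^2M^{-1}+V^{3/2}MQ^{-4\delta}\big)
\lesssim C'^{3/2}\,T^{-3}Q^{-2\delta},
\]
because $M=Q^{2\delta}$ and $V\lesssim T^{-2}$. Together with Lemma
\ref{lem:small}, this proves the proposition. \qed

\section{Proof of Theorem \ref{A}}\label{sec6}

Put $\Delta=C'^{15/4}Q^{-\delta}$. We shall show that
\begin{equation}\label{goal}
L(1/2,\widetilde\pi\times\pi')\lesssim Q^{1/2}\Delta^{1/6}
=C'^{5/8}Q^{1/2-\delta/6}.
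\end{equation}
For $\Delta\ge1$ this follows from the convexity bound, so assume $\Delta<1$.
Let $\phi$, $\varphi$ and $E$ be as in Proposition \ref{prop:period}, and put
$\Phi=\phi E$.

\subsection{The Amplification Data}
Let $L=Q^\varepsilon\Delta^{-1/3}$, so that $(2L)^4\le M$. Put
\[
\mathcal P=\{\fp\notin S:\ L<\Nm\fp\le2L,\
|\lambda_{\pi'}(\fp)|\le Q^\varepsilon\}.
\]
By \eqref{rs}, the last condition excludes $O(LQ^{-\varepsilon})$ primes. Hence
$\#\mathcal P\gg L/\log Q$.

Since $\lambda_\pi(\fp)^2-\lambda_\pi(\fp^2)=\omega(\varpi_\fp)$, we can choose
for each $\fp\in\mathcal P$ an exponent $e_\fp\in\{1,2\}$ and a number
$\alpha_\fp$ of modulus $1$ with $\alpha_\fp\lambda_\pi(\fp^{e_\fp})\ge1/2$.

\subsection{The Shifted Inner Products}
Let $\fl$ be a product of at most four primes of $\mathcal P$, and let
$h=h_\fl$ and $\Psi=h\phi\cdot\overline\phi$. Then $\Psi$ is a function on $X$,
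invariant under $K_0(\fN')\cap hK_0(\fN')h^{-1}$, and
\[
\langle h\Phi,\Phi\rangle=\int_X\Psi(g)E(gh)\overline{E(g)}\,dg .
\]
The contribution of $\Psi_\res$ is
\[
\frac1{\Vol(X)}\sum_\eta\langle h\phi,\eta\phi\rangle\,\langle hE,\eta E\rangle
=\frac1{\Vol(X)}\sum_\eta\langle\mathcal A_\fl\phi,\eta\phi\rangle\,
\langle\mathcal A_\fl E,\eta E\rangle,
\]
where $\eta$ runs over the $O(1)$ characters with $\eta^2=1$ that are
unramified at all finite places. Apply \eqref{sph} to $\pi'$, and also to the
continuous spectrum, which contains $E$. By Lemmas \ref{lem:norms} and
\ref{lem:eis}, this contribution is $\lesssim\Nm\fl^{-1}T^{-1}$.

By the Leibniz rule, Lemma \ref{lem:norms} and \eqref{resid}, we have
$\|D(\Psi-\Psi_\res)\|_\infty\lesssim C'^3$ for all $\pi'$-monomials $D$ of
order at most $2d+2$. Proposition \ref{prop:equi} therefore bounds the
contribution of $\Psi-\Psi_\res$ by $\lesssim T^{-1}\Delta$. In total,
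\[
\langle h_\fl\Phi,\Phi\rangle\lesssim T^{-1}(\Nm\fl^{-1}+\Delta).
\]
Using this for the divisors of $\fl$ in the last relation of \eqref{hecke}, we
get
\begin{equation}\label{Tl}
\langle\mathcal T_\fl\Phi,\Phi\rangle\lesssim
T^{-1}\big(\Nm\fl^{-1/2}+\Nm\fl^{1/2}\Delta\big).
\end{equation}

\subsection{Conclusion}
The operator $\sum_{\fp\in\mathcal P}\alpha_\fp\mathcal T_{\fp^{e_\fp}}$ is
normal, and its eigenvalue on $\varphi$ is at least $\#\mathcal P/2$. Since
$\|\varphi\|_2\lesssim1$, Cauchy--Schwarz, \eqref{hecke} and \eqref{Tl} give
\begin{align*}
L^2|\langle\Phi,\varphi\rangle|^2
&\lesssim\Big\|\sum_{\fp\in\mathcal P}\alpha_\fp\mathcal T_{\fp^{e_\fp}}\Phi
\Big\|_2^2\\
&\le\sum_{\fp\ne\fp'}\big|\langle\mathcal T_{\fp^{e_\fp}\fp'^{e_{\fp'}}}\Phi,
\Phi\rangle\big|+\sum_\fp\sum_{j=0}^2
\big|\langle\mathcal T_{\fp^{2j}}\Phi,\Phi\rangle\big|
\lesssim T^{-1}(L+L^4\Delta).
\end{align*}
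Hence $T|\langle\phi E,\varphi\rangle|^2\lesssim L^{-1}+L^2\Delta
\lesssim\Delta^{1/3}$. Proposition \ref{prop:period} now gives \eqref{goal},
because $3/8<1/2-\delta/6$.

Finally, recall that $Q=(C(\pi)C(\pi'))^{1+d\varepsilon}$ and
$\delta/6=(1-2\vartheta)/48$. Replacing $\pi$ by $\widetilde\pi$, which has the
same conductor, and decreasing $\varepsilon$, we obtain \eqref{main}. \qed

\end{document}
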